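# Newton's Law at Small Accelerations, Tested with the Sun as Test Mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

Published pulsar-timing measurements of the motion of the Sun are used to test the gravitational pull of moons, asteroids and ring particles. Newton's law holds to $2.3\cdot10^{-4}$ at $a\approx10^{-11}\,\mathrm{m\,s^{-2}}$, a thousand times more accurately than in the best dedicated laboratory test. It holds to 11% at $3.7\cdot10^{-13}\,\mathrm{m\,s^{-2}}$, fifteen times below the smallest signal of that test. If the pulls of separate bodies add linearly, as assumed for laboratory tests of MOND, the usual interpolation functions are excluded for every $a_0>1.1\cdot10^{-20}\,\mathrm{m\,s^{-2}}$.

## 1 Introduction

Galaxies rotate faster than their visible mass can explain. The standard explanation is Dark Matter. An alternative is MOND [1], in which the Newtonian acceleration $a_N=Gm/r^2$ is replaced by the solution $a$ of

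$$a_N=a\,\mu(a/a_0),\qquad a_0=1.2\cdot10^{-10}\,\mathrm{m\,s^{-2}}. \tag{1}$$

The function $\mu(x)$ tends to 1 for large $x$ and to $x$ for small $x$. Any law of this kind can be written as

$$a=\nu(a_N)\,a_N , \tag{2}$$

and Newton's law is the case $\nu=1$.

Meyer et al. [2] tested Eq. (1) with a pair of pendulums and reached $10^{-10}\,\mathrm{m\,s^{-2}}$. They excluded the interpolation function of Bekenstein's relativistic theory, but not the two most common ones. A torsion balance also gave agreement with Newton's law [3].

The most sensitive dedicated test is that of Bartel et al. [4]. For its two smallest signals, $5.4\cdot10^{-12}$ and $6.2\cdot10^{-12}\,\mathrm{m\,s^{-2}}$, the ratios of measurement to prediction are $1.33\pm0.37$ and $0.89\pm0.23$. These signals are differences between the pulls on two mirrors. The full pulls of one sphere on the nearer mirror were $1.4\cdot10^{-11}$ and $1.9\cdot10^{-11}\,\mathrm{m\,s^{-2}}$.

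In [2], Eq. (1) is applied to each field mass separately, without regard to the field of the Earth, and the results are added. This hypothesis of *linear superposition* is also the one tested here. It is known to violate momentum conservation [5]. It does not hold in the field theories of MOND [6], where a strong external field suppresses the effect. Those theories are constrained by other methods [7], and neither the laboratory experiments nor this analysis decide on them. The possibility of MOND effects in the laboratory is nevertheless still discussed [8].

Under linear superposition, a distant moon is as good a field mass as a small sphere. Its pull displaces the Sun, and pulsar timing measures this displacement [9, 10]. Champion et al. [9], whose method is used here, already remarked that a comparison with spacecraft masses would test the inverse-square law. The step added here is to resolve each planetary system into its members. The pulls of the moons and ring particles lie far below $a_0$, and their contributions cannot cancel if $\nu$ is monotonic. Tests using the Sun's own field at the planets [11] probe only accelerations above $10^{-6}\,\mathrm{m\,s^{-2}}$.

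No new data are taken, and no timing data are refitted.

## 2 Procedure

The Sun is the test mass. Each cohesive body counts as one field mass, as each sphere does in the laboratory. With masses $m_i$ at heliocentric positions $\mathbf r_i$, the Sun has the acceleration

$$\ddot{\mathbf x}=\sum_i \nu\!\left(\frac{Gm_i}{r_i^2}\right)\frac{Gm_i\,\mathbf r_i}{r_i^3}. \tag{3}$$

A planetary ephemeris evaluates this sum with $\nu=1$ and with adopted masses. Its heliocentric positions are fitted to observations and are taken as given. The true positions of the Sun and the Earth then differ from those in the ephemeris by a common vector $\boldsymbol\xi$. Pulses from the direction $\hat{\mathbf n}$ arrive early by $\boldsymbol\xi\cdot\hat{\mathbf n}/c$.

Consider a planet with its moons and rings, at the position $\mathbf r$. The bodies used below lie within $0.003\,r$ of their planet, and this offset averages out to first order. Let $m_{\rm ref}$ be the mass of the system measured by spacecraft. Relative to an ephemeris with this mass,

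$$\ddot{\boldsymbol\xi}=\frac{G\,\Delta(r)\,\mathbf r}{r^3},\qquad \Delta(r)=\sum_i m_i\,\nu\!\left(\frac{Gm_i}{r^2}\right)-m_{\rm ref}. \tag{4}$$

The reference mass comes from orbits within about $d=10^{10}$ m of the planet. It is therefore taken to be $\sum_i m_i\nu_i^{\rm ref}$, where $\nu_i^{\rm ref}$ is the value of $\nu$ for body $i$ at a distance of at most $d$. This gives

$$\Delta(r)=\sum_i m_i\left[\nu\!\left(\frac{Gm_i}{r^2}\right)-\nu_i^{\rm ref}\right]. \tag{5}$$

Suppose first that $\Delta$ is constant along the orbit. Since $\ddot{\mathbf r}=-GM_\odot\mathbf r/r^3$, Eq. (4) is solved by

$$\boldsymbol\xi=-\frac{\Delta}{M_\odot}\,\mathbf r , \tag{6}$$

up to terms linear in time, which the fitted pulsar periods absorb. This is the waveform fitted in [9, 10] to obtain a pulsar mass $m_{\rm psr}$. Hence

$$\delta m\equiv m_{\rm psr}-m_{\rm ref}=\Delta , \tag{7}$$

whatever the sampling and weighting of the timing data.

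On an eccentric orbit $\Delta$ varies. Let $r_0$ be the semi-major axis, $e$ the eccentricity, $f$ the true anomaly and $\ell$ the mean anomaly, and write $\mathbf r$ as the complex number $r\exp(if)$. Using $d\ell=r^2df/(r_0^2\sqrt{1-e^2})$, the Fourier component of Eq. (4) at the orbital frequency equals that of the constant mass

$$\bar\Delta=\frac{\oint\Delta(r)\cos(f-\ell)\,df}{\oint\cos(f-\ell)\,df}. \tag{8}$$

For the orbits used here $|f-\ell|<0.17$. The weight is positive, so $\bar\Delta$ lies between the extreme values of $\Delta(r)$ for every $\nu$.

The fit also responds to the second harmonic. For $\Delta\propto r^{2\alpha}$, insert $r=r_0(1-e\cos\ell)$ and $f=\ell+2e\sin\ell$. To first order in $e$,

$$\ddot\xi\propto \exp(i\ell)+(2-\alpha)\,e\exp(2i\ell)-\alpha e . \tag{9}$$

The fitted pulsar spin-down absorbs the constant. After two integrations, the signal differs from the waveform (6) by a second harmonic of relative amplitude $\alpha e/4$. By the Cauchy–Schwarz inequality, the relative bias of a least-squares fit is then at most

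$$\kappa\,\alpha e/4 . \tag{10}$$

Here $\kappa$ is the uncertainty of a displacement with the orbital period, divided by that of a displacement with half this period. The limits below allow for $0\le\alpha\le2$, that is, for a deviation that varies no faster than $a_N^{-2}$ along the orbit. The deep MOND regime has $\alpha=1/2$.

Bodies on unrelated orbits give signals with other periods and phases. It is assumed that these do not accidentally cancel the signal considered. The Trojans share Jupiter's period, but they lie about $60^\circ$ from it and so contribute with the same sign as its moons.

A limit on $\nu$ now follows without choosing an interpolation function. The normalisation is $\nu=1$ for $a_N\ge3\cdot10^{-8}\,\mathrm{m\,s^{-2}}$, the smallest pull of a Galilean moon at the distance $d$. The heaviest field mass plays the same role in [2].

Let $\nu$ be monotonic, in either direction. Since $r>d$, all terms in Eq. (5) have the same sign, and dropping any of them can only reduce $|\Delta|$. Keep a set $S$ of bodies with $\nu_i^{\rm ref}=1$ and total mass $M_S$, whose individual pulls on the Sun never exceed $a_S$. Then $|\Delta(r)|\ge M_S\,|\nu(a_S)-1|$ along the whole orbit. By Eqs. (7) and (8) and monotonicity,

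$$|\nu(a_N)-1|\le\frac{|\delta m|}{M_S}\qquad\text{for all } a_N\ge a_S , \tag{11}$$

up to the bias (10). Dividing a body into smaller field masses would only strengthen this limit.

## 3 Results

Table 1 lists the published masses. For Saturn, whose orbit is only partly covered by the timing data, the older and less precise of the two timing results is used. The Saturn difference amounts to 1.9 standard deviations and is used only for upper limits.

**Table 1.** Masses in units of $M_\odot$, with $1\sigma$ uncertainties. The spacecraft values for Jupiter and Saturn are those tabulated in [9].

| System | $m_{\rm psr}$ | $m_{\rm ref}$ | $\delta m$ |
|---|---|---|---|
| Jupiter | $9.5479189(3)\cdot10^{-4}$ [10] | $9.54791898(16)\cdot10^{-4}$ | $(-0.8\pm3.4)\cdot10^{-11}$ |
| Ceres | $4.7(4)\cdot10^{-10}$ [10] | $4.719\cdot10^{-10}$ [12] | $(-0.2\pm4.0)\cdot10^{-11}$ |
| Saturn | $2.858872(8)\cdot10^{-4}$ [9] | $2.85885670(8)\cdot10^{-4}$ | $(1.53\pm0.80)\cdot10^{-9}$ |

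Io, Europa, Ganymede and Callisto have $Gm=5959.9$, $3202.7$, $9887.8$ and $7179.3\ \mathrm{km^3\,s^{-2}}$ [13], together $1.976\cdot10^{-7}M_\odot$. At the mean distance of $7.785\cdot10^{11}$ m their pulls on the Sun are $9.8$, $5.3$, $16.3$ and $11.8\cdot10^{-12}\,\mathrm{m\,s^{-2}}$. Attributing $\delta m$ to these four moons gives the mass-weighted mean

$$\nu=1+(-0.4\pm1.7\pm1.5)\cdot10^{-4}\qquad\text{at } a_N\approx1.2\cdot10^{-11}\,\mathrm{m\,s^{-2}}. \tag{12}$$

Ceres, at $4.14\cdot10^{11}$ m, gives

$$\nu=1.00\pm0.085\pm0.064\qquad\text{at } a_N=3.7\cdot10^{-13}\,\mathrm{m\,s^{-2}}. \tag{13}$$

The first uncertainty comes from Table 1, and the second is systematic. Both accelerations are full pulls rather than differences. The systematic effects are estimated in Table 2.

**Table 2.** Systematic uncertainties and the resulting limits.

| Source | Jupiter | Ceres | Saturn |
|---|---|---|---|
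| ephemeris, in $10^{-11}M_\odot$ | 3 | 3 | 3 |
| eccentricity, in % of the signal | 3.4 | 4 | 20 |
| motion of the Earth relative to the Sun, in % of the signal | 1 | 5 | 1 |
| 95% limit on $\lvert\delta m\rvert$, in $M_\odot$ | $1.0\cdot10^{-10}$ | $1.1\cdot10^{-10}$ | $3.9\cdot10^{-9}$ |

Ten different ephemerides give consistent masses in [10]. The first entry is an additional allowance, equivalent to a radial error of 25 km in Jupiter's position. It also covers the Newtonian pull of the Trojans, whose mass of about $4\cdot10^{-11}M_\odot$ [14] enters with a factor $1/2$.

The second entry is Eq. (10) with $\alpha=2$ and $e=0.048$, $0.08$ and $0.055$. The factor $\kappa$ is estimated from the published displacement uncertainties $r_0\sigma_m/M_\odot$, where $\sigma_m$ is the uncertainty of $m_{\rm psr}$. Comparing Jupiter with Ceres in [10] gives $\kappa\approx1.4$, and comparing Saturn with Jupiter in [9] gives $\kappa\approx7.3$. For the short period of Ceres, $\kappa\approx1$ is used.

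The third entry allows for the different pulls on the Earth and the Sun. The leading tidal term with the period $P$ of the field mass is the octupole, of relative order $(1\,\mathrm{au}/r_0)^2(1\,\mathrm{yr}/P)$. Dynamical studies confirm that the displacement of the Sun dominates for the outer planets [9, 15].

The last row is $(|\delta m|+1.96\,\sigma)/(1-\epsilon)$. Here $\sigma$ combines Table 1 and the first entry in quadrature, and $\epsilon$ is the sum of the two relative entries. Inserting these limits in Eq. (11) gives Table 3.

**Table 3.** Limits at 95% confidence on a monotonic deviation from Newton's law, valid for all $a_N\ge a_S$. The perihelion distances used for $a_S$ are 4.95, 2.55 and 9.02 au.

| Field masses $S$ | $M_S/M_\odot$ | $a_S$ in $\mathrm{m\,s^{-2}}$ | limit on $\lvert\nu-1\rvert$ |
|---|---|---|---|
| four Galilean moons | $1.976\cdot10^{-7}$ | $1.9\cdot10^{-11}$ | $5.1\cdot10^{-4}$ |
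| Europa | $2.41\cdot10^{-8}$ | $5.9\cdot10^{-12}$ | $4.2\cdot10^{-3}$ |
| Ceres | $4.72\cdot10^{-10}$ | $4.4\cdot10^{-13}$ | $0.24$ |
| six moons of Saturn | $3.00\cdot10^{-9}$ | $8.5\cdot10^{-14}$ | $1.3$ |

The six moons are Mimas, Enceladus, Tethys, Dione, Rhea and Iapetus, with $Gm=2.5$, $7.2$, $41.2$, $73.1$, $153.9$ and $120.5\ \mathrm{km^3\,s^{-2}}$ [13]. At the distance $d$ their pulls exceed $2\cdot10^{-11}\,\mathrm{m\,s^{-2}}$, so the first row justifies $\nu_i^{\rm ref}=1$ for them.

Planetary ranging provides an independent check. It gives masses of $4.722(8)\cdot10^{-10}M_\odot$ for Ceres and $1.297(5)\cdot10^{-10}M_\odot$ for Vesta [16], although their pulls on the inner planets never exceed $4\cdot10^{-12}\,\mathrm{m\,s^{-2}}$. The ratios to the spacecraft masses [12] are $1.001\pm0.002$ and $0.996\pm0.004$. That fit averages $\nu$ with weights that need not be positive, so no limit is derived from it.

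For the comparison with MOND, put $x=a/a_0$ and $y=\sqrt{a_N/a_0}$. Table 4 lists the five functions considered in [2] and their predictions for the standard value of $a_0$. For MOND4 and MOND5, Eq. (1) has been solved for $\nu$.

**Table 4.** Predicted values of $\nu$ at the mean distances from the Sun.

| Version | Function | Galilean moons | Ceres |
|---|---|---|---|
| MOND1 | $\mu=x/\sqrt{1+x^2}$ | 3.35 | 18.1 |
| MOND2 | $\mu=x/(1+x)$ | 3.81 | 18.6 |
| MOND3 | $\mu=\frac1u\int_0^u\frac{z\,dz}{\exp z-1}$, $u=\frac{\pi^2}{6x}$ | 3.31 | 18.1 |
| MOND4 | $\nu=1+1/(y+y^2+y^3)$ | 3.34 | 18.1 |
| MOND5 | $\nu=1+1/y$ | 4.27 | 19.1 |
| measured | | $1.0000\pm0.0002$ | $1.00\pm0.11$ |

The departure of $\nu_i^{\rm ref}$ from 1 lowers the predicted signal of the moons by at most 0.05. All five versions are therefore excluded, by about $10^4$ standard deviations for the moons and by more than 100 for Ceres.

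A smaller value of $a_0$ does not rescue them. All five functions $\nu$ decrease with $a_N$ and satisfy

$$1/y\le\nu\le1+1/y . \tag{14}$$

For MOND5 this is immediate. For MOND4 it follows from the expression in Table 4, which also equals $y^{-1}[1+y^3/(1+y+y^2)]$.

For the other three it suffices that $x/(1+x)\le\mu\le x$. Indeed, $y^2=x\mu$ then gives $y\le x\le y+y^2$, and $\nu=x/y^2$. These bounds on $\mu$ are evident for MOND1 and MOND2. For MOND3 the upper bound holds because the complete integral equals $k=\pi^2/6$.

For the lower bound on MOND3, compare the integrand with $(1+z/k)^{-2}$, whose complete integral is also $k$. The difference of their reciprocals, divided by $z^2$, is

$$\left(\frac12-\frac2k\right)\frac1z+\left(\frac16-\frac1{k^2}\right)+\frac{z}{24}+\frac{z^2}{120}+\dots$$

This increases from $-\infty$ to $+\infty$. The two integrands thus cross exactly once, with the MOND3 integrand initially the larger. Its integral up to $u$ is therefore at least $u/(1+u/k)$, which is the required bound.

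Now apply the lower bound in Eq. (14) at the distance $r$, and the upper bound at the distance $d$. A body of mass $m$ then contributes at least $\sqrt{m\,a_0/G}\,(r-d)-m$ to Eq. (5). No contribution is negative, so for any set of bodies with masses up to $m_{\max}$,

$$\Delta\ge\left[(r-d)\sqrt{a_0/G}-\sqrt{m_{\max}}\right]\sum_i\sqrt{m_i}. \tag{15}$$

The sum is large for a swarm of small bodies. Saturn's C ring is suitable, since over most of its extent the particles do not clump into self-gravity wakes [17]. The ring extends from 74 500 to 92 000 km, an area $A=9.15\cdot10^{15}\,\mathrm{m^2}$, and its optical depth is about 0.1 [18]. Radio occultation shows a sharp cutoff in particle radius at 4–5 m [19].

The following conservative values are adopted: optical depth $\tau=0.05$, extinction efficiency at most 2, radii $s_i\le s_{\max}=10$ m, and densities between $\rho_{\min}=100$ and $1000\ \mathrm{kg\,m^{-3}}$. Then $\sum_i\pi s_i^2\ge\tau A/2$. Since $s_i^{3/2}\ge s_i^2/\sqrt{s_{\max}}$,

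$$\sum_i\sqrt{m_i}\ge\sqrt{\frac{4\pi\rho_{\min}}{3s_{\max}}}\;\frac{\tau A}{2\pi}=4.7\cdot10^{14}\,\mathrm{kg^{1/2}}. \tag{16}$$

Moreover, $\sqrt{m_{\max}}<2.1\cdot10^3\,\mathrm{kg^{1/2}}$ and $r-d>1.33\cdot10^{12}$ m. For the standard $a_0$, Eq. (15) gives $\Delta>8\cdot10^{26}$ kg, so the C ring would pull on the Sun more strongly than Saturn does. Table 2 allows only $7.8\cdot10^{21}$ kg. This requires $\sqrt{a_0/G}<1.25\cdot10^{-5}\,\mathrm{kg^{1/2}\,m^{-1}}$, or

$$a_0<1.1\cdot10^{-20}\,\mathrm{m\,s^{-2}}. \tag{17}$$

The limit applies to all five functions and scales as $s_{\max}/(\rho_{\min}\tau^2)$. Unlike Eqs. (12) and (13), it rests on the absence of an enhanced signal. The Newtonian pull of the ring on the Sun is too small to be detected.

Finally, the test is less exposed to external fields than a laboratory experiment. The total pull of the planets on the Sun is below $3.2\cdot10^{-7}\,\mathrm{m\,s^{-2}}$, compared with $9.8\,\mathrm{m\,s^{-2}}$ on Earth. As an illustration, replace the argument of $\nu$ by $a_N+\theta a_{\rm ext}$, where $a_{\rm ext}$ is the field of all other bodies. A laboratory test loses its sensitivity for $\theta\gg10^{-11}$.

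For $\theta\le0.01$, the argument for the Galilean moons stays below $27a_0$. There all five functions give $\nu-1\ge6.8\cdot10^{-4}$, with MOND1 the smallest, which still exceeds the first limit in Table 3. The exclusion thus persists up to $\theta=0.01$. It is not claimed for the full external field effect.

## 4 Conclusions

The motion of the Sun confirms Newton's law to $2.3\cdot10^{-4}$ at one tenth of $a_0$, and to 11% at $0.003\,a_0$. Compared with the best dedicated laboratory test, the first result gains a factor of 1000 in accuracy at similar accelerations. The second gains a factor of 15 in reach, with better accuracy.

Under the linear superposition assumed in [2], all five interpolation functions are excluded, including the two that survived there. The rings of Saturn limit their acceleration constant to less than $10^{-10}$ of the value needed for galaxies. Theories with a full external field effect are not affected.

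Longer timing series and a direct fit of Eq. (4) to the arrival times would improve these results. The pulsar mass of Saturn is the most promising input, since the limit (17) falls with the square of the bound on $\delta m$.
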